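\documentclass[onecolumn,11pt,a4paper,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{Continuum limit of the entanglement Hamiltonian for several intervals,\\ finite size and finite temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the entanglement Hamiltonian of a critical free-fermion chain converges to its field-theory expression, including all bilocal terms. The subsystem may consist of any number of intervals, the filling and the number of Fermi points are arbitrary, and the chain may be finite and thermal at the same time. The convergence holds site by site, with an error $O(N^{-1+\epsilon})$ for a subsystem of size $N$. This establishes sum rules for the long-range hopping which were so far known only numerically. The proof encloses the lattice resolvent between two continuum resolvents and needs no commuting operator.
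\end{abstract}
\maketitle

\section{Introduction}

The entanglement Hamiltonian $\mathcal H$ of a subsystem $A$ is defined through the reduced density matrix $\rho=e^{-\mathcal H}/Z$, see \cite{review} for a review. For free fermions it is fixed by the restriction $C_A$ of the correlation matrix \cite{Peschel03},
\be
\mathcal H=\sum_{i,j\in A}H_{ij}\,c_i^\dagger c_j\,,\qquad H=\ln\frac{1-C_A}{C_A}\,.
\label{H}
\ee

In the \emph{continuum}, this operator is well understood for massless fermions. For one interval on a line, on a ring or at finite temperature, it is a weighted integral of the energy density \cite{Wong13,CardyTonni}. For several intervals, Casini and Huerta found additional bilocal terms which couple each point to one partner in every other interval \cite{CasiniHuerta}, see also \cite{KVW}. On the torus, i.e. when size and temperature are both finite, infinitely many such terms appear even for one interval \cite{Blanco,Fries,Hollands}.

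On the \emph{lattice}, $H$ contains hopping over all distances, and this persists for large subsystems \cite{EP17}. Arias et al.\ proposed to recover the continuum weight by summing over these amplitudes \cite{Arias}. Eisler, Tonni and Peschel \cite{ETP19} performed the sums analytically for one interval in the ground state of an infinite chain, using the large-$N$ expansion of $H$ in a commuting tridiagonal matrix from \cite{EP17}. They treated rings and finite temperatures numerically. The subsequent evidence for two intervals \cite{ETP22}, for intervals near a boundary \cite{ETP22,RMTC} and for the torus \cite{RMC} is numerical as well. Exact results exist for a half-infinite subsystem \cite{Eisler25}, where there are no bilocal terms. Scaling limits of lattice correlation functions and conformal generators have been constructed rigorously \cite{OS}, but this does not control the matrix elements of (\ref{H}), because $C_A$ has eigenvalues exponentially close to $0$ and $1$.

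Here we prove the continuum limit for any finite number of intervals, on the line or on a ring, at zero or finite temperature, and with an error bound. The idea is that the resolvent of $C_A$ obeys both a maximum and a minimum principle. These allow one to enclose it between the continuum resolvents of a slightly larger and a slightly smaller subsystem. At a distance $e^{-\mu}$ from the spectrum, the endpoints have to be moved by only $O(\mu+\ln N)$ sites, and this is accurate enough to take the logarithm.

Section \ref{sec:setting} introduces the two models and states the result, which is proved in Section \ref{sec:proof}. In Section \ref{sec:sums} we deduce the sum rules, and Section \ref{sec:concl} contains the conclusions. Three appendices deal with the continuum kernel, the smoothing of lattice functions and the norm of $H$.

\section{Lattice model and continuum limit}
\label{sec:setting}

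\subsection{Hopping chain}

We set the lattice constant to one and consider a ring of $L$ sites, or the infinite chain $L=\infty$. The dispersion $\omega(q)$, measured from the chemical potential, is a $2\pi$-periodic $C^2$ function. We assume that it has zeros $q_\nu$, the Fermi points, and that they are all simple. At inverse temperature $\beta\le\infty$,
\be
C_{ij}=\langle c_j^\dagger c_i\rangle=\int_{-\pi}^{\pi}\frac{dq}{2\pi}\,e^{\ii q(i-j)}\,n(q)\,,\qquad n(q)=\frac1{1+e^{\beta\omega(q)}}\,.
\ee
On a ring, integrals over the momenta $q$ or $k$ of a mode stand for sums over the allowed values, with $dq/2\pi$ replaced by $1/L$.

The subsystem $A$ is a union of a fixed number of intervals with half-integer endpoints. We use the same letter for its set of sites, $|A|$ for its length and $d_x$ for the distance from $x$ to the nearest endpoint. On a ring, the origin is put in the middle of a gap, so that $A\subset(0,L)$. The lengths of the intervals and of the gaps between them, and also $L$ and $\beta$ if they are finite, lie between two fixed positive multiples of a large number $N$.

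For the ground state of a ring we assume that no allowed momentum has zero energy, and we place each $q_\nu$ midway between the adjacent occupied and empty momenta. In this case we also require that there are $|A|$ consecutive occupied momenta and $|A|$ consecutive empty ones. With two Fermi points, this is just the condition for $H$ to be finite.

The notations $X\lesssim Y$ and $X=O(Y)$ involve constants which do not depend on $N$, on the positions, or on the parameters $P$, $M$ and $\mu$ used below. The same holds for the small and large positive constants $c$ and $c'$, whose values may change.

\subsection{Continuum operator}

Each Fermi point has a chirality $\sigma_\nu=\mathrm{sgn}\,\omega'(q_\nu)$ and a thermal length $\xi_\nu=\beta|\omega'(q_\nu)|$. It defines a chiral field with occupation numbers
\be
n_\nu(k)=\frac1{1+e^{\sigma_\nu\xi_\nu k}}\,,
\ee
where $k\in\mathbb R$ on the line and $k\in2\pi\mathbb Z/L-q_\nu$ on a ring. Let $\cC_\nu$ be the restriction of the operator $n_\nu(-\ii\partial_x)$ to $A$. Its kernel is $\frac12\delta(x-y)$ plus the principal value of $\sigma_\nu/[2\pi\ii D_\nu(x-y)]$, where
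\be
D_\nu(z)=\frac{\xi_\nu}{\pi}\sinh\frac{\pi z}{\xi_\nu}\quad(\beta<\infty)\,,\qquad
D_\nu(z)=\frac L\pi\sin\frac{\pi z}{L}\quad(\beta=\infty)\,,
\ee
and $D_\nu(z)=z$ if $L=\beta=\infty$. The variable $y$ runs over a set $\tilde A$. On the torus, $\tilde A=A+L\mathbb Z$ and functions are continued by $f(y+L)=e^{-\ii q_\nu L}f(y)$. In the other three cases $\tilde A=A$. We put
\be
w_\nu(x)=\sigma_\nu\sum_{(a,b)}\ln\left|\frac{D_\nu(x-a)}{D_\nu(x-b)}\right|,\qquad v_\nu(x)=\frac{2\pi}{w_\nu'(x)}\,,
\label{w}
\ee
where the sum is over the intervals of $\tilde A$, with images summed symmetrically. For $x\in A$ one has $\sigma_\nu w_\nu'(x)=2\pi/\xi_\nu+\int dy\,D_\nu(x-y)^{-2}$, integrated over the complement of $\tilde A$ (over one period for the ground state of a ring). Thus $w_\nu$ maps each interval monotonically onto $\mathbb R$. The function $v_\nu$ is smooth on the scale $N$ up to the endpoints, and $|v_\nu(x)|$ is of order $d_x$.

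The single-particle entanglement Hamiltonian of the chiral field is \cite{CasiniHuerta,KVW,Blanco,Fries}
\be
(K_\nu f)(x)=-\ii v_\nu(x)f'(x)-\frac\ii2v_\nu'(x)f(x)
+\ii\sum_{\substack{y\in\tilde A,\ y\ne x\\ w_\nu(y)=w_\nu(x)}}\frac{v_\nu(y)}{D_\nu(x-y)}\,f(y)\,.
\label{K}
\ee
The first two terms give the weighted energy density and the sum is the bilocal part. We take (\ref{K}) as the definition of $K_\nu$.

\subsection{The limit}

A smooth function $f$ on $\mathbb R$ will be called an \emph{envelope of width $P$} at the site $i$ if it vanishes for $|x-i|>c'P$ and if $|f^{(l)}|\lesssim P^{-l}$ for every $l\ge0$. For $P=N$, this allows any fixed smooth function of $x/N$ on the closure of $A$. It need not vanish at the endpoints.

\medskip\noindent\textbf{Theorem.} \emph{Fix $\delta>0$ and $0<\epsilon<1$. Let $i\in A$ with $d_i\ge\delta N$, and let $f$ be an envelope of width $P$ at $i$, where $1\le P\le N$. Then, for every Fermi point,}
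\be
\sum_{j\in A}H_{ij}\,e^{\ii q_\nu(j-i)}f(j)=(K_\nu f)(i)+O\!\left(NP^{-2+\epsilon}\right).
\label{main}
\ee

For $P=N$ the main term is of order one and the error is $O(N^{-1+\epsilon})$. No average over $i$ is taken, so the oscillating terms which mix different Fermi points are bounded by the same error. Since the estimate is uniform in $P$, one may also let $N\to\infty$ first and increase the hopping range afterwards, which is the order of limits in \cite{ETP19}.

One should not expect an exponent better than $-2$ in general. For one interval of $N$ sites, the local dispersion of $H$ given in \cite{ETP19} has the curvature $2\pi Nz\cot q_F+O(Nz^2)$ at $q_F$, with $z=(i/N)(1-i/N)$. This contributes a term of order $Nf''$ to the sum.

\section{Comparison of lattice and continuum}
\label{sec:proof}

\subsection{Integral representation}

As in \cite{CasiniHuerta}, we express the logarithm through the resolvent. It is convenient to write the latter as the Fermi function of $H$ at chemical potential $\mu$,
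\be
F(\mu)=\frac1{1+e^{H-\mu}}=\frac{C_A}{C_A+e^{-\mu}(1-C_A)}\,.
\label{F}
\ee
For any $M>0$, one checks on each eigenvalue that
\be
H=\int_{-M}^{M}d\mu\,\big[\tfrac12-F(\mu)\big]+\int_M^\infty d\mu\,[1-F(\mu)]-\int_M^\infty d\mu\,F(-\mu)\,.
\label{rep}
\ee
The replacement $\omega\to-\omega$ exchanges $F(\mu)$ and $1-F(-\mu)$, so it suffices to derive estimates for $\mu>0$.

Let $\cF_\nu(\mu)$ be the last expression in (\ref{F}) with $\cC_\nu$ in place of $C_A$. Its kernel is
\be
\frac12\delta(x-y)+\mathrm{p.v.}\,\frac{\sigma_\nu\,e^{\ii\mu[w_\nu(x)-w_\nu(y)]/2\pi}}{2\pi\ii\,D_\nu(x-y)}\,,\qquad y\in\tilde A\,.
\label{kernel}
\ee
This is the known resolvent \cite{CasiniHuerta,KVW,Blanco,Fries}. A short derivation covering all our boundary conditions is given in Appendix \ref{app:cont}. For $x\neq y$ in $A$, we denote by $\cF_\nu(\mu;x,y)$ the kernel summed over the images of $y$ with their phases, and we split it as
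\be
\cF_\nu(\mu;x,y)=G_\nu(x-y)+\Delta_\nu(\mu;x,y)\,,
\ee
where $G_\nu$ is the value at $\mu=0$. The difference $\Delta_\nu$ is regular at $x=y$.

Divide the Brillouin zone into arcs $I_\nu\ni q_\nu$ at the midpoints between neighbouring Fermi points. Let $k_0$ be a quarter of the smallest distance between Fermi points, and let $I_\nu'$ be $I_\nu$ enlarged by $k_0$ on both sides. For $\beta<\infty$ and $q=q_\nu+k\in I_\nu'$, the numbers $\beta\omega(q)$ and $\sigma_\nu\xi_\nu k$ have the same sign, are at least $cN|k|$ in modulus and differ by $O(Nk^2)$. Hence
\be
|n(q_\nu+k)-n_\nu(k)|\lesssim Nk^2e^{-cN|k|}\,,
\label{nn}
\ee
and the integral of the right side is $O(N^{-2})$. For $\beta=\infty$ the left side vanishes. It follows that
\be
C_{ij}=\sum_\nu e^{\ii q_\nu(i-j)}G_\nu(i-j)+O(N^{-2})\,,\qquad i\ne j\,.
\label{CG}
\ee
Indeed, at zero temperature this is exact, as one sees by integrating over each occupied arc, and the thermal corrections are compared by (\ref{nn}).

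The main tool is a pair of standard variational formulas. For $\mu>0$ put $\lambda=e^\mu-1$ and let $W=1+\lambda n(q)$, an operator on the whole chain. The inverse of its restriction to $A$ is
\be
R=(1+\lambda C_A)^{-1}=1-(1-e^{-\mu})F(\mu)\,,
\label{R}
\ee
and for every vector $u$ on $A$
\be
\langle u,Ru\rangle=\max_{\mathrm{supp}\,g\subset A}\big[\,2\,\mathrm{Re}\langle g,u\rangle-\langle g,Wg\rangle\big]=\min_{g|_A=u}\langle g,W^{-1}g\rangle\,.
\label{var}
\ee
The extrema are attained at $g=Ru$ and $g=WRu$, respectively. The same formulas hold in the continuum.

\subsection{Matrix elements for $|\mu|\ll N$}

\noindent\textbf{Lemma 1.} \emph{Let $m=\lceil|\mu|+2\ln N\rceil$. There is a constant $c_1$ such that, for $d_i,d_j\ge c_1m$,}
\be
F(\mu)_{ij}=C_{ij}+\sum_\nu e^{\ii q_\nu(i-j)}\Delta_\nu(\mu;i,j)+O\!\left(\frac{m^2}{d_id_j}\right).
\label{L1}
\ee
\emph{If $d_i\ge\delta N\ge2c_1m$ and $d_j<c_1m$, the formula holds with the error $O(m/N)$.}

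\medskip\noindent\emph{Proof.} Let $\mu>0$. We embed the lattice in the continuum by a windowed Fourier transform. The window is an $m$-fold convolution of boxes, a device familiar from the construction of cutoff functions \cite{Hormander}:
\be
\hat\varphi(k)=\kappa_m\left(\frac{\sin\varrho k}{\varrho k}\right)^m,\qquad \varrho=\frac{2e^3}{k_0}\,,\qquad\int\varphi^2\,dx=1\,.
\ee
The function $\varphi$ is nonnegative and supported in $[-\varrho m,\varrho m]$. Thus $\kappa_m=\int\varphi\,dx\le(2\varrho m)^{1/2}$, and the integral of $|\hat\varphi|^2$ over real $|k|>k_0$ is $O(e^{-m})$. For a lattice vector $u$, continued periodically on a ring, define
\be
(Ju)_p(x)=\sum_ju_j\,e^{\ii p(x-j)}\varphi(x-j)\,.
\ee
Here $p$ is a continuous label in $\bigcup_\nu I_\nu$, and norms are taken with the measure $dx\,dp/2\pi$. The Fourier transform of $(Ju)_p$ is $\hat u(q)\hat\varphi(q-p)$. Since $\hat u$ is $2\pi$-periodic and the weights
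\be
\pi_\nu(q)=\int_{I_\nu}\frac{dp}{2\pi}\,|\hat\varphi(q-p)|^2\qquad\text{satisfy}\qquad\sum_\nu\sum_{l\in\mathbb Z}\pi_\nu(q+2\pi l)=1\,,
\ee
$J$ is an isometry.

For $p\in I_\nu$ we regard $e^{-\ii q_\nu x}(Ju)_p$ as a wave function of the field $\nu$. If an operator $h$ acts on these fields as $h_\nu(k)$, then $J^\dagger hJ$ is multiplication by the average
\be
\sum_{\nu,l}\pi_\nu(q+2\pi l)\,h_\nu(q+2\pi l-q_\nu)\,,
\label{avg}
\ee
in which the terms with $q+2\pi l\notin I_\nu'$ have total weight $O(e^{-m})$.

We now introduce two continuum problems. The \emph{outer} one has the subsystem $A_\out$, obtained by moving all endpoints outwards by $\varrho m$, and the occupations $n_\nu^\out=(1+e^{\sigma_\nu\xi_\nu k+\gamma})^{-1}$ with $\gamma=c'm^2/N$. The \emph{inner} one has the endpoints moved inwards by $\varrho m$ and $\gamma$ replaced by $-\gamma$. For $q=q_\nu+k\in I_\nu'$,
\be
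n_\nu^\out(k)-e^{-m}\le n(q)\le n_\nu^\inn(k)+e^{-m}\,.
\label{nsand}
\ee
For $cN|k|\le m$ this holds because $|\beta\omega(q)-\sigma_\nu\xi_\nu k|\le\gamma$. For larger $|k|$, both $n$ and $n_\nu$ are within $e^{-m}$ of the same value $0$ or $1$. At zero temperature all three occupations coincide.

Let $\cW_\out=1+\lambda n_\nu^\out$ and $\cW_\inn=1+\lambda n_\nu^\inn$. By (\ref{nsand}), the ratios $\cW_\out/W$ and $W/\cW_\inn$ are at most $1+\lambda e^{-m}$ on $I_\nu'$. They are at most $1+\lambda$ everywhere. The average (\ref{avg}) therefore gives
\be
J^\dagger\cW_\out J\le(1+\eta)W\,,\qquad J^\dagger\cW_\inn^{-1}J\le(1+\eta)W^{-1}\,,\qquad\eta=c'\lambda e^{-m}\,.
\label{WW}
\ee
Restrict $\cW_\out$ to $A_\out$, invert it there and extend the result by zero. Call this operator $\mathcal R_\out$, and let $R_\out$ be the restriction of $J^\dagger\mathcal R_\out J$ to the sites of $A$. Define $R_\inn$ in the same way. Both lie between $0$ and $1$.

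If $g$ is supported in $A$, then $Jg$ is supported in $A_\out$ and is a trial function for the outer maximum principle. If $g=u$ on $A$, then $Jg=Ju$ on $A_\inn$, so that $Jg$ is a trial function for the inner minimum principle. Together with (\ref{var}) and (\ref{WW}), these two observations give
\be
(1+\eta)^{-1}R_\inn\le R\le(1+\eta)R_\out\,.
\ee
Define $F_\out$ and $F_\inn$ from $R_\out$ and $R_\inn$ by the relation (\ref{R}). Then
\be
F_\out-\eta'\le F(\mu)\le F_\inn+\eta'\,,\qquad\eta'=\frac{\eta}{1-e^{-\mu}}=c'e^{\mu-m}\lesssim N^{-2}\,.
\label{sand}
\ee

In Appendix \ref{app:smooth} we show that, for $d_i,d_j\ge c_1m$, the elements of both $F_\out$ and $F_\inn$ are given by the right side of (\ref{L1}). Hence the positive semidefinite matrix $E=F(\mu)-F_\out+\eta'$ has diagonal elements $E_{ii}\le(F_\inn-F_\out)_{ii}+2\eta'\lesssim m^2/d_i^2$. The inequality $|E_{ij}|^2\le E_{ii}E_{jj}$ now proves (\ref{L1}).

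For the second statement, note that $F_\out=J^\dagger\cF_\out J\ge0$ on all of $A$, where $\cF_\out$ is the Fermi function of the outer problem. Thus $E_{jj}\lesssim1$ and $|E_{ij}|\lesssim m/N$. The windows at $i$ and $j$ are a distance of order $N$ apart, so the kernel of $\cF_\out$ between them is $O(1/N)$ and $|(F_\out)_{ij}|\lesssim\kappa_m^2/N\lesssim m/N$. Finally, $C_{ij}$ and $\Delta_\nu$ are $O(1/N)$ at this distance. $\square$

\subsection{Contribution of large $|\mu|$}

A wave packet of width $P$ at a Fermi point should have little weight on eigenvalues of $H$ much larger than $N/P$. The following statement makes this precise.

\medskip\noindent\textbf{Lemma 2.} \emph{Let $u_j=e^{\ii qj}f(j)$ for $j\in A$, where $f$ is an envelope of width $P$ and $q$ lies in the closure of the Fermi sea. For $N/P\le M\le N$ and every $l\ge2$,}
\be
\int_M^\infty d\mu\,\|[1-F(\mu)]u\|\lesssim MP^{1/2}\left(\frac N{MP}\right)^l.
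\label{L2}
\ee
\emph{The same bound holds for $F(-\mu)u$ if $q$ lies in the closure of the complement of the Fermi sea.}

\medskip\noindent\emph{Proof.} Since $(1-F)^2\le1-F\le R\le1$, the minimum principle gives
\be
\|(1-F)u\|\le\|R^{1/2}u\|\le\|u-g|_A\|+\langle g,W^{-1}g\rangle^{1/2}
\label{trial}
\ee
for any vector $g$ on the chain. In the Fermi sea $n\ge1/2$, and so $W^{-1}\le2e^{-\mu}$. We therefore construct a $g$ which has its momenta in the Fermi sea and is close to $u$ on $A$.

Extend $u$ to the chain by its defining formula. On a ring, multiply it by a cutoff on the scale $N$ which equals one on $A$ and vanishes near $0$ and $L$. Then $\|u\|\lesssim P^{1/2}$, and summation by parts gives $|\hat u(q+k)|\lesssim P(1+P|k|)^{-l-1}$ for $|k|\le\pi$.

Put $L'=L$ on a ring and $L'=2\,\mathrm{diam}A$ on the line. With $x_0$ midway between the outermost endpoints, the numbers $z_j=e^{\pm2\pi\ii(j-x_0)/L'}$, $j\in A$, lie on a fixed proper arc of the unit circle. By Runge's theorem, applied to $1/z$, there is a fixed polynomial $T$ with $T(0)=0$ and $|1-T|\le1/20$ on this arc. For a positive integer $s$, let
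\be
Q=\sum_{r=s}^{2s}\binom{2s}{r}T^r(1-T)^{2s-r}\,.
\ee
This polynomial contains only powers between $z^s$ and $z^{c's}$. It satisfies $|Q|\le e^{c's}$ on the circle, and $|1-Q|\le(4\cdot\frac{21}{20}\cdot\frac1{20})^s\le e^{-s}$ on the arc.

Let $u^<$ be the part of $u$ with momenta within $\pi s/L'$ of $q$, and put $g_j=Q(z_j)u_j^<$. All momenta of $g$ lie on one side of $q$, at distances between $\pi s/L'$ and $c's/L'$. The sign in $z_j$ lets us choose the side of the farther end of the occupied arc containing $q$. For $N/P\le\mu\le N$ take $s=\lceil c\mu\rceil$ with $c$ small. Then $g$ lies in the Fermi sea and $\|g\|\lesssim e^{\mu/4}P^{1/2}$. Now (\ref{trial}) yields
\be
\|[1-F(\mu)]u\|\lesssim\|u-u^<\|+P^{1/2}\big(e^{-s}+e^{-\mu/4}\big)\lesssim P^{1/2}\left(\frac N{\mu P}\right)^l,
\ee
which bounds the integral up to $\mu=N$.

The integrand decreases with $\mu$. By Appendix \ref{app:norm}, $\|H\|\le\mu_0$ for some $\mu_0=c'N\ge N$, and $1-F(\mu)\le2e^{\mu_0-\mu}[1-F(\mu_0)]$ for $\mu\ge\mu_0$. The range $\mu\ge N$ thus contributes $O(NP^{1/2-l})$, which is within the bound (\ref{L2}). The last statement follows from $\omega\to-\omega$. $\square$

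\subsection{Summation over a row}

We can now prove the theorem. For bounded $P$ both sides of (\ref{main}) are $O(N)$, so let $P$ be large and choose
\be
M=NP^{-1+\epsilon/4}\,.
\label{M}
\ee
A Fermi point satisfies both hypotheses of Lemma 2. The last two integrals in (\ref{rep}) therefore contribute $O(NP^{-r})$ to (\ref{main}), for every $r$. In Appendix \ref{app:cont} we show that, with the same accuracy,
\be
\int_{-M}^Md\mu\,\big([\tfrac12-\cF_\nu(\mu)]f\big)(i)=(K_\nu f)(i)+O(NP^{-r})\,.
\label{Kconv}
\ee
It remains to show that, for $|\mu|\le M$,
\be
\sum_{j\in A}F(\mu)_{ij}\,e^{\ii q_\nu(j-i)}f(j)=(\cF_\nu(\mu)f)(i)+O(\Theta)\,,\qquad\Theta=\frac{M^2P}{N^2}\ln P\,,
\label{row}
\ee
because $M\Theta\lesssim NP^{-2+\epsilon}$. Note that $\Theta$ exceeds both $M/N$ and $1/P$, and that $m\lesssim M\ll N$ since $M\ge N^{\epsilon/4}$.

We insert Lemma 1 into (\ref{row}). Its error terms add up to
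\be
\sum_{j\in A\cap\,\mathrm{supp}f}\frac{m^2}{N(m+d_j)}\lesssim\Theta\,.
\label{harm}
\ee
Indeed, either the support of $f$ stays at a distance $\delta N/2$ from the endpoints, or $P\gtrsim N$ and the sum is harmonic.

For the main terms we use the elementary formula
\be
\sum_je^{\ii(q_\nu-q_{\nu'})j}h(j)=\delta_{\nu\nu'}\int h\,dy+O\Big(\sup|h|+\int|h'|\,dy\Big)\,,
\label{abel}
\ee
valid on any interval, which for $\nu\ne\nu'$ is summation by parts. Take $h=\Delta_{\nu'}(\mu;i,\cdot)f$. By Appendix \ref{app:cont},
\be
|\Delta_{\nu'}(\mu;i,y)|\lesssim\frac mN\,,\qquad|\partial_y\Delta_{\nu'}(\mu;i,y)|\lesssim\frac{m^2}{Nd_y}\,.
\label{Dbound}
\ee
On the set $d_y\ge c_1m$, the error in (\ref{abel}) is then $O(\Theta)$, as in (\ref{harm}). The remaining layers matter only for $P\gtrsim N$, and they contribute $O(m^2/N)=O(\Theta)$ to both the sum and the integral. The $\Delta$ terms thus give $([\cF_\nu(\mu)-\cC_\nu]f)(i)+O(\Theta)$.

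In the term $C_{ij}$ we split $f=f_0+f_1$ with a cutoff on the scale $N$, such that $f_0$ is supported in $|y-i|\le\delta N/2$ and $f_1$ in $|y-i|\ge\delta N/4$. For $f_1$, equations (\ref{CG}) and (\ref{abel}) give $(\cC_\nu f_1)(i)+O(1/N)$. For $f_0$, Poisson summation shows that the difference between the lattice sum and $(\cC_\nu f_0)(i)$ is
\be
\int_{-\infty}^\infty\frac{dk}{2\pi}\,[n(q_\nu+k)-n_\nu(k)]\,\hat f_0(k)\,e^{\ii ki}=O(PN^{-2}+P^{-2})\,,
\ee
by (\ref{nn}) and $|\hat f_0(k)|\lesssim P(1+P|k|)^{-3}$. This proves (\ref{row}) and the theorem. $\square$

\section{Sum rules}
\label{sec:sums}

We now specialize to nearest-neighbour hopping, $\omega(q)=\cos q_F-\cos q$. Then $H$ is real and the Fermi points are $q_\pm=\pm q_F$. We write $v$, $w$ and $D$ for the quantities at $+q_F$.

\subsection{Local weight}

Let $\chi$ be a smooth even function of compact support which equals one near the origin. For $P\le cN$, no bilocal partner of $i$ lies in the support of $\chi((y-i)/P)$ or of its images. We apply (\ref{main}) to this envelope and to its product with $(y-i)/P$. The real part of the first relation and the imaginary part of the second one are
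\begin{align}
\sum_r\chi(r/P)\cos(q_Fr)\,H_{i,i+r}&=O(NP^{-2+\epsilon})\,,\label{S0}\\
-\sum_r\chi(r/P)\,r\sin(q_Fr)\,H_{i,i+r}&=v(i)+O(NP^{-1+\epsilon})\,.\label{S1}
\end{align}
These are the two sum rules of \cite{ETP19} in row-wise form, now for all the geometries of Section \ref{sec:setting}. For a single interval $(0,\ell)$, either in the ground state of a ring or in an infinite thermal chain, (\ref{w}) gives
\be
v(x)=2\pi\,\frac{D(x)D(\ell-x)}{D(\ell)}\,,
\ee
which contains the sine and the hyperbolic sine profiles observed numerically in \cite{ETP19}.

Unless $L$ and $\beta$ are both finite, $i$ has no partner in its own interval and the cutoff is not needed. If one sums over the whole interval containing $i$, the theorem with $P=N$ gives (\ref{S0}) and (\ref{S1}) without $\chi$, with the errors $O(N^{-1+\epsilon})$ and $O(N^\epsilon)$.

\subsection{Bilocal weight}

Let again $L$ or $\beta$ be infinite. Let $A'$ be an interval not containing $i$, and let $y\in A'$ solve $w(y)=w(i)$. Choosing $f=1$ on $A'$ and $f=0$ on the other intervals, one obtains
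\be
\sum_{j\in A'}\sin[q_F(j-i)]\,H_{ij}=\frac{v(y)}{D(i-y)}+O(N^{-1+\epsilon})\,,\qquad
\sum_{j\in A'}\cos[q_F(j-i)]\,H_{ij}=O(N^{-1+\epsilon})\,.
\ee
For two intervals and $L=\beta=\infty$, these are the relations found numerically in \cite{ETP22}. On the torus the partners of $i$, folded back into $A$, accumulate only at the endpoints. An envelope supported near one of them extracts its coupling in the same way.

A chain with an open end at the origin is the odd sector of the full chain. For a subsystem $A$ at a distance of order $N$ from the end, one thus has $H^{\rm open}_{ij}=H_{ij}-H_{i,-j}$, where $H$ belongs to $A\cup(-A)$. If $f$ has width $N$ and vanishes on $-A$, and $\check f(y)=f(-y)$, the theorem gives
\be
\sum_{j\in A}H^{\rm open}_{ij}\,e^{\ii q_F(j-i)}f(j)=(K_+f)(i)-e^{-2\ii q_Fi}\,(K_-\check f)(i)+O(N^{-1+\epsilon})\,.
\ee
For $A=(a,b)$ in the ground state, the second term couples the two chiralities at the points $i$ and $ab/i$. This is the bilocal term of Mintchev and Tonni \cite{MT}, here obtained from the lattice at any filling.

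\subsection{Sums across the diagonal}

The numerical sums in \cite{ETP19} were taken at $q_F=\pi/2$ with the midpoint $x=i+1/2$ of the hopping held fixed. This version also holds: for $P\le cN$,
\be
-2\sum_{p\ge0}(-1)^p(2p+1)\,\chi\Big(\frac{2p+1}P\Big)H_{i-p,i+p+1}=v(x)+O(NP^{-1+\epsilon})\,.
\label{mid}
\ee
To prove it, let $P$ be large and write the left side as $\ii S[H]$, where
\be
S[X]=\sum_{r\ \rm odd}e^{\ii\pi r/2}\,r\,\chi(r/P)\,X_{x-r/2,\,x+r/2}\,.
\ee
We use (\ref{rep}) with the value (\ref{M}) of $M$. Let $f(x+r/2)=(r/P)\chi(r/P)$, and let $\tilde f$ be a real envelope of width $P$ which equals one on the support of $f$. Then
\be
S[X]=P\int_{-\pi}^\pi\frac{d\theta}{2\pi}\,e^{-2\ii\theta x}\,\big\langle e^{\ii(\pi/2-\theta)j}\tilde f,\;X\,e^{\ii(\pi/2+\theta)j}f\big\rangle\,.
\ee
One of the momenta $\pi/2\pm\theta$ lies in the closure of the Fermi sea and the other one in the closure of its complement. Lemma 2 therefore bounds both tails in (\ref{rep}) by $N$ times any inverse power of $P$.

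For $|\mu|\le M$ we insert (\ref{L1}) and (\ref{CG}), with a total error $O(P^2M^2/N^2)$. The phases combine to $e^{\ii(\pi/2-q_\nu)r}=\sigma_\nu$. The function $r\chi(r/P)\cF_\nu(\mu;x-r/2,x+r/2)$ is bounded and its derivative is $O(M/N)$, by (\ref{per}) and (\ref{Gb}) below. The sum over odd $r$ is thus half the integral, up to $O(PM/N)$. After integration over $\mu$, these errors are $O(NP^{-1+\epsilon})$. Each Fermi point then contributes
\be
\frac1{4\pi\ii}\int_{-M}^Md\mu\int dr\,\chi(r/P)\,\frac r{D(r)}\,e^{\mp\ii\mu t(r)}\,,\qquad t(r)=\frac{w(x+r/2)-w(x-r/2)}{2\pi}\,.
\ee
In the variable $t$, the amplitude is smooth on the scale $P/N$, and $MP/N=P^{\epsilon/4}$. Fourier inversion gives $v(x)/2\ii$, up to $N$ times any inverse power of $P$. On the torus, the image terms have $t$ shifted by nonzero multiples of $|A|/\xi$ and decay exponentially with the image number. Their amplitudes vanish near $t=0$, so they only add an error of the same kind. Hence $S[H]=-\ii v(x)+O(NP^{-1+\epsilon})$, which is (\ref{mid}).

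\section{Conclusions}
\label{sec:concl}

We have shown that the lattice entanglement Hamiltonian acts on smooth wave packets at the Fermi points as the continuum operator (\ref{K}), up to a relative error $P^{-1+\epsilon}$. This extends the analytical result of \cite{ETP19} from one interval in an infinite ground state to any number of intervals, general dispersions, rings and thermal states. It also derives the bilocal couplings from the lattice. The commuting tridiagonal matrix, which was central to the earlier calculation, is not needed for the limit to exist.

The theorem concerns rows at a macroscopic distance from the endpoints and temperatures of order $1/N$ or zero. It covers complete row sums and smoothly truncated ones. A sharp truncation inside an interval also probes momenta far from the Fermi points and is not covered.

The inequality (\ref{sand}) does not use the explicit continuum solution, which enters only when its two sides are evaluated. One may therefore hope to apply the method in the scaling limit of weakly gapped chains. Inhomogeneous chains would require a replacement for the translation invariance used in (\ref{avg}).

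\appendix

\section{The continuum kernel}
\label{app:cont}

We drop the index $\nu$ and take $\sigma=1$. The other chirality follows by complex conjugation.

\medskip\noindent\emph{Derivation of (\ref{kernel}).} Let $1_A$ be the indicator function of $A$, continued periodically on a ring. In the strip $-\xi<\mathrm{Im}\,z<0$ define
\be
Y(z)=\exp\Big(-\frac{\ii\mu}{2\pi}\sum_{(a,b)}\ln\frac{D(z-a)}{D(z-b)}\Big)\,.
\ee
Each logarithm is analytic in the strip. Its boundary values are real, except over the interval $(a,b)$, where the imaginary part is $\pi$ on the upper edge and $-\pi$ on the lower one. Distant images have exponentially small imaginary parts. Thus $Y$ and $1/Y$ are bounded and analytic, and $Y(x-\ii\xi)=e^{-\mu1_A(x)}Y(x)$.

The operator $e^{\xi k}$ shifts $x$ to $x-\ii\xi$. Hence $e^{\xi k}Y=e^{-\mu1_A}Ye^{\xi k}$ on functions with bounded momenta. Multiplying by $n=n_\nu(k)$ on both sides gives an identity of bounded operators,
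\be
(1-n)\,Y\,n=n\,Ye^{-\mu1_A}(1-n)\,.
\ee
It also holds for $\xi=\infty$, where both sides vanish, since $Y$ preserves negative momenta and $Ye^{-\mu1_A}=1/\overline Y$ preserves positive ones. It is equivalent to
\be
Y^{-1}nY\,\big[1-(1-e^{-\mu})1_A(1-n)\big]=n\,.
\ee
The bracket preserves functions supported in $A$ and acts on them as $\cC+e^{-\mu}(1-\cC)$. Therefore $\cF(\mu)$ is the restriction of $Y^{-1}nY$ to $A$. Since $Y=e^{\mu/2}e^{-\ii\mu w/2\pi}$ on $\tilde A$, this is (\ref{kernel}).

\medskip\noindent\emph{Bounds.} The derivation is unchanged if $\xi k$ is replaced by $\xi k+\gamma$. On the torus $w(x+L)-w(x)=2\pi|A|/\xi$, so $\bar w=w-2\pi|A|x/\xi L$ is periodic. The linear part of $w$ only shifts the momenta. In all cases one therefore has
\be
\cF(\mu;x,y)=e^{\ii\mu[\bar w(x)-\bar w(y)]/2\pi}\,G^\tau(x-y)\,,\qquad
G^\tau(z)=\int\frac{dk}{2\pi}\frac{e^{\ii kz}}{1+e^{\xi k-\tau}}\,,\qquad\tau=\frac{\mu|A|}L-\gamma\,,
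\label{per}
\ee
with $G^\tau$ continued analytically from $\mathrm{Im}\,z<0$. For $|\mathrm{Re}\,z|\le\mathrm{diam}A+cN$ and $|\mathrm{Im}\,z|\le cN$, the function $zG^\tau(z)$ is analytic, equals $1/2\pi\ii$ at $z=0$ and satisfies
\be
|zG^\tau(z)|+N|\partial_\tau G^\tau(z)|\lesssim e^{c'|\tau\,\mathrm{Im}\,z|/N}\,.
\label{Gb}
\ee
To see this, subtract the step function at $k=\tau/\xi$. Its kernel is $e^{\ii k_1z}/2\pi\ii z$ on the line and $e^{\ii k_1z}/[2\ii L\sin(\pi z/L)]$ on a ring, with $|k_1-\tau/\xi|\le\pi/L$. The remainder and $\partial_\tau G^\tau$ are both bounded by $\int dk\,e^{-|\xi k-\tau|}|e^{\ii kz}|$.

Within a distance $cN$ of the convex hull of $A$, the function $\bar w$ equals $\sum\ln|(x-a)/(x-b)|$, summed over the intervals of $A$ only, plus an analytic function of $x/N$ and of the scaled endpoints and parameters. These vary in compact sets. Hence, for any endpoint $a$,
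\be
|\bar w'(x)|\lesssim\frac1{d_x}\,,\qquad|\partial_a[\bar w(x)-\bar w(y)]|\lesssim\frac{|x-y|}{d_xd_y}\,,
\label{wb}
\ee
and the first bound persists in a complex disc of radius $cd_x$ around $x$.

Let $\cF^\sharp$ belong to a problem in which the endpoints are moved by at most $2\varrho m$ and $|\gamma|\lesssim m^2/N$. Put $\Delta^\sharp=\cF^\sharp-G$, with $G=G^0$ unchanged. If $c_1$ is large and $d_x,d_y\ge c_1m/2$, then
\be
|\Delta^\sharp(x,y)-\Delta(x,y)|\lesssim\frac{m^2}{d_xd_y}\,,\qquad|\Delta^\sharp(z,y)|\lesssim e^m\quad\text{for complex }|z-x|\le2\varrho m\,.
\label{sharp}
\ee
For the first bound, the phase in (\ref{per}) changes by $O(m^2|x-y|/d_xd_y)$ and multiplies a kernel $O(1/|x-y|)$, while $\tau$ changes by $O(m^2/N)$, which by (\ref{Gb}) contributes $O(m^2/N^2)$. For the second one, note that $|\tau|\lesssim m$. By (\ref{Gb}) and (\ref{wb}), the analytic function $(z-y)\Delta^\sharp(z,y)$ is $O(e^{c'm/c_1})$ in $|z-x|\le3\varrho m$. It vanishes at $z=y$ if that point lies in the disc, so the maximum principle gives the claim.

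Now let $d_i\ge\delta N$. The function $(i-y)\Delta(i,y)$ is bounded and analytic in the complex disc $|y-i|\le2cN/m$ and vanishes at its centre. Cauchy's estimates give (\ref{Dbound}) for $|y-i|\le cN/m$. For all real $y\in A$, this function is bounded and has a derivative $O(m/d_y)$, which gives (\ref{Dbound}) for the remaining $y$.

\medskip\noindent\emph{The integral (\ref{Kconv}).} In each interval of $\tilde A$ substitute $w(y)=w(i)+2\pi t$, so that $dy/dt=v(y)$. Then (\ref{kernel}) becomes
\be
\big([\tfrac12-\cF(\mu)]f\big)(i)=-\frac\ii{2\pi}\,\mathrm{p.v.}\!\int dt\,e^{-\ii\mu t}\,\frac{\psi(t)}t\,,\qquad
\psi(t)=-t\sum_{y(t)}\frac{v(y)f(y)}{D(i-y)}\,.
\ee
Only the even function $h(t)=[\psi(t)-\psi(-t)]/2t$ survives the integration over $\mu$.

On the branch through $i$, $\psi$ is smooth and bounded, and each derivative costs a factor $O(N/P)$. For $P\le cN$ this part is supported in $|t|\lesssim P/N$. Otherwise it decays exponentially in $t$, together with its derivatives, because $v(y(t))$ does. On the other branches $\psi/t$ is itself smooth and bounded, with the same cost per derivative and the same integrable factor $v/N$, and $N/D$ decays exponentially with the image number. Consequently $\int|h^{(l)}|\,dt\lesssim(N/P)^l$ for every $l$, and Fourier inversion shows that the left side of (\ref{Kconv}) is $-\ii\psi'(0)+O(M(N/MP)^l)$.

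On the branch through $i$ one has $y=i+vt+vv't^2/2+\dots$, which contributes $vf'+v'f/2$ to $\psi'(0)$. Every other branch contributes $-v(y)f(y)/D(i-y)$. Thus $-\ii\psi'(0)=(Kf)(i)$.

\section{Matrix elements of the bounding operators}
\label{app:smooth}

Let $d_i,d_j\ge c_1m$. The windows at $i$ and $j$ then lie in $A_\inn$, so the elements of $F_\out$ and $F_\inn$ have the form $(J^\dagger\cF^\sharp J)_{ij}$. Between these windows, $\cF^\sharp$ is the sum of $n_\nu(k)$ and the integral operator with kernel $\Delta^\sharp_\nu$.

By (\ref{avg}) and (\ref{nn}), the first part gives $C_{ij}+O(N^{-2})$. The second one gives
\be
\sum_\nu e^{\ii q_\nu(i-j)}\int_{I_\nu}\frac{dp}{2\pi}\iint dt\,dt'\,e^{-\ii(p-q_\nu)(t-t')}\varphi(t)\varphi(t')\,\Delta_\nu^\sharp(i+t,j+t')\,.
\label{smooth}
\ee
We extend the $p$ integral to $\mathbb R$. To bound the added part, where $|p-q_\nu|\ge k_0$, integrate by parts $m$ times in $t$. For $l\le m$, the derivative $\varphi^{(l)}$ is a measure of total variation at most $\kappa_m\varrho^{-l}$, since each derivative can be put on a different box. By (\ref{sharp}) and Cauchy's estimate, $|\partial_t^l\Delta_\nu^\sharp|\lesssim e^m\,l!/(\varrho m)^l\le e^m\varrho^{-l}$. The added part is therefore at most a constant times
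\be
\kappa_m^2\int_{k_0}^\infty dp\left(\frac{2e}{\varrho p}\right)^m\lesssim e^{-2m}\le N^{-2}\,.
\ee
The full $p$ integral sets $t'=t$ and leaves $\int dt\,\varphi(t)^2\Delta_\nu^\sharp(i+t,j+t)$. Shifting both arguments by $t$ is the same as shifting all endpoints by $-t$, and $|t|\le\varrho m$. By the first bound in (\ref{sharp}), the result is $\Delta_\nu(\mu;i,j)+O(m^2/d_id_j)$. Both $F_\out$ and $F_\inn$ are thus given by the right side of (\ref{L1}).

\section{The norm of $H$}
\label{app:norm}

We show that $C_A\ge e^{-c'N}$. The same argument applies to $1-C_A$, and together they give $\|H\|\lesssim N$. For $\beta<\infty$ the bound follows from $n(q)\ge e^{-c'N}$.

For the ground state of a ring, let $q_0+2\pi l/L$ with $0\le l<|A|$ be occupied, and put $z_j=e^{-2\pi\ii j/L}$. For $u$ supported in $A$,
\be
\langle u,C_Au\rangle\ge\frac1L\sum_{l=0}^{|A|-1}|U_l|^2\,,\qquad U_l=\sum_{j\in A}u_j\,e^{-\ii q_0j}z_j^l\,.
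\ee
The polynomial $\prod_{j'\in A\setminus\{j\}}(z-z_{j'})$ has coefficients whose moduli sum to at most $2^{|A|}$. Its modulus at $z_j$ is at least $2^{-L}$, because the product over all other $L$-th roots of unity has modulus $L$ and each omitted factor is at most $2$. Combining the $U_l$ with these coefficients gives $|u_j|\le2^{|A|+L}\max_l|U_l|$, which proves the bound.

On the infinite chain, use an auxiliary integer $L>\mathrm{diam}A$ of order $N$, so large that an arc of length $2\pi|A|/L$ fits into the Fermi sea. The last inequality holds for every $q_0$. Integrating $\sum_l|U_l|^2$ over $q_0$ in the first segment of length $2\pi/L$ of this arc gives the result.

\end{document}
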